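# A CONTINUUM OF PHASES IN BERNOULLI PERCOLATION

Claude

*Autonomous unpublished manuscript*

We construct a one-ended Cayley graph on which the probability that two given vertices are connected in Bernoulli percolation jumps at a dense set of parameters, in an interval that reaches from near 0 to near 1. Every interior point of this interval is the uniqueness threshold of a subgroup, and a conjecture of Timár on chemical distances fails at all of these points. The same construction gives Ising and Potts models whose free states jump at a dense set of temperatures.

**1. Introduction.** Let $G$ be a Cayley graph of a finitely generated group $\Gamma$, and let $\tau_p(x,y)$ be the probability that $x$ and $y$ are connected in Bernoulli($p$) bond percolation on $G$.

As usual, $p_c$ and $p_u$ are the thresholds for the existence and the uniqueness of an infinite cluster. For a subgroup $A$, we follow Hutchcroft and Pan [12] and write $p_u(A;G)$ for the infimum of those $p$ at which exactly one cluster meets $A$ in an infinite set, almost surely.

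The function $p\mapsto\tau_p(x,y)$ is increasing and left-continuous. A jump at $s$ means that, in the standard coupling, distinct infinite clusters at level $s$ can be joined at every higher level. Häggström, Peres and Schonmann [7] noted that this would happen if two clusters touched infinitely often, and Timár [18] proved that on a Cayley graph they never do. Clusters can also merge instantly for other reasons. This raises the question of how often they can do so and, more broadly, how many phase transitions can lie between $p_c$ and $p_u$. We show that the transitions can fill an interval.

THEOREM 1.1. *For every $\varepsilon\in(0,1/2)$ there is a Cayley graph $G$ of a torsion-free group, with $p_c<\varepsilon$ and $1-\varepsilon\le p_u<1$, that has the following properties.*

(i) *There is a dense subset of $[\varepsilon,p_u]$ at each point of which $p\mapsto\tau_p(x,y)$ is discontinuous for all $x\ne y$.*

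(ii) *Every $s\in(\varepsilon,p_u)$ equals $p_u(A;G)$ for some subgroup $A$.*

Since $p_u<1$, the graph has one end. The proof also covers the free random-cluster measure with parameters $p$ and $q$, whose connection probabilities we denote by $\tau_{p,q}$.

THEOREM 1.2. *On the same graph, for every $q\in[1,1/\varepsilon]$, there is a dense subset of $[\varepsilon,1-\varepsilon]$ at each point of which $p\mapsto\tau_{p,q}(x,y)$ is discontinuous for all $x\ne y$.*

In the free $q$-state Potts model at inverse temperature $\beta$, the spins at $x$ and $y$ agree with probability $1/q+(1-1/q)\tau_{p,q}(x,y)$, where $p=1-e^{-\beta}$. So any compact interval of positive temperatures contains, for a suitable Cayley graph, a dense set of first-order transitions of the free Ising or Potts state: at each of them the mean energy of every edge jumps.

Timár [18, Question 2.7] conjectured that the chemical distance $d_\omega(x,y)$ between neighbors, that is, their distance within their cluster, has finite mean given that they are connected. He singled out the range $p_c<p<p_u$.

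THEOREM 1.3. *Let $f:\mathbb N\to[0,\infty)$ tend to infinity. The graph $G$ can be chosen to have neighbors $x,y$ such that $\mathbf E_p[f(d_\omega(x,y))\mid x\leftrightarrow y]=\infty$ for every $p\in[\varepsilon,p_u)$.*

It was known that $\tau_p$ can jump at $p_u$. This happens when uniqueness fails at $p_u$, as it does for nonamenable products and Kazhdan groups [13, 15, 17]; see [8, Section 5.1]. Free products of such graphs provide finitely many jumps below $p_u=1$. We know of no earlier transitive graph with infinitely many. By contrast, Hermon and Hutchcroft [8] proved that the percolation probability is analytic on $(p_c,1)$ for every nonamenable transitive graph, ours included. For the Ising model on a Cayley graph, the plus state is continuous away from the critical temperature [11, 16], and so is the free state in the amenable case [16]. Hutchcroft [11] showed that in the nonamenable case the free state can have a discontinuity.

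Hutchcroft also found a counterexample to Timár's conjecture at a single value of $p$, on a free product; it is reported in [1]. The conjecture holds below the $\ell^2$ threshold $p_{2\to2}$ [10], which exceeds $p_c$ on nonamenable Cayley graphs according to the preprint [14]. Given that result, the interval in Theorem 1.3 cannot be all of $(p_c,p_u)$.

Our graph is built from polygons glued in a tree-like way. Networks of this kind, with unbounded degrees, have been found in the physics literature to show one or several discontinuous transitions [2, 3]. Long polygons also occur in the construction by Huang and Tang [9] of a one-ended Cayley graph with $p_u=1$. The idea of following the clusters that belong to cosets of a subgroup comes from [12].

We shall use two criteria for Bernoulli percolation. By [13], the infinite cluster is unique if $\inf_{x,y}\tau_p(x,y)>0$. By [12], exactly one cluster meets an infinite subgroup $A$ in an infinite set, almost surely, if and only if $\inf_{x,y\in A}\tau_p(x,y)>0$. The proof of the second criterion relies on Timár's theorem.

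For a finite set $\Lambda$ of edges, let $\phi_\Lambda$ be the random-cluster measure of the graph formed by $\Lambda$, with all other edges closed. It gives $\omega\subset\Lambda$ a weight $p^{|\omega|}(1-p)^{|\Lambda\setminus\omega|}q^{k(\omega)}$, where $k(\omega)$ counts components. Bernoulli percolation is the case $q=1$. We omit parameters from the notation when they are fixed.

PROPOSITION 1.4. *Let $0<p<1$ and $q\ge1$.*

(a) *The measures $\phi_\Lambda$ increase stochastically with $\Lambda$ and $p$. Their limit, the free measure $\phi=\phi_p$, is $\Gamma$-invariant and tail trivial. All these measures satisfy the FKG inequality. Also, $\tau(x,y)=\sup_\Lambda\phi_\Lambda(x\leftrightarrow y)$, so $\tau(x,y)$ is left-continuous in $p$.*

(b) *Given all other edges, an edge is open with conditional probability between $p/q$ and $p$. This holds under $\phi$, and under $\phi_\Lambda$ for edges of $\Lambda$.*

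(c) *Let $F\subset\Lambda$. Given the edges outside $F$, the measure $\phi_\Lambda$ dominates $\phi_F$ on $F$. It equals $\phi_F$ there if every edge outside $F$ that shares a vertex with $F$ is closed. In particular, if $F_1,F_2,\dots$ are finite and disjoint, then $\phi$ dominates the product of the $\phi_{F_i}$.*

(d) *If $p<p'<1$, then for some $\eta>0$ the measure $\phi_{p'}$ dominates the union of $\phi_p$ with an independent Bernoulli($\eta$) percolation.*

Parts (a)–(c) are standard [6]. For (d), let $g_p(\zeta)$ be the probability under $\phi_\Lambda$ that an edge is open, given the configuration $\zeta$ on the other edges. It equals $p$ if $\zeta$ connects the endpoints and $p/(p+q(1-p))$ otherwise, so it increases with $\zeta$. For the union, the corresponding conditional probability is therefore at most $g_p(\zeta)+\eta$. This is at most $g_{p'}(\zeta)$ for a small $\eta$ independent of $\Lambda$, and Holley's theorem [5, Theorem 4.8] applies.

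Tail triviality implies that for every event $\mathcal A$ and every $j$,

$$\phi(\gamma_1\mathcal A\cap\dots\cap\gamma_j\mathcal A)\to\phi(\mathcal A)^j \tag{1.1}$$

as the mutual distances of $\gamma_1,\dots,\gamma_j\in\Gamma$ tend to infinity. By (b), $\phi$ has *finite energy*: if every configuration in an event of positive probability can be brought into $\mathcal A$ by changing finitely many edges, then $\phi(\mathcal A)>0$.

Here is the plan of the proof. The cosets of a subgroup $H$, called hubs, each carry one infinite cluster of their own. Let $w(p)$ be the probability that the clusters of two adjacent hubs are connected. We cannot compute $w$, but we show that it is strictly increasing, and that a chain of $m$ hubs along a long polygon is crossed with probability $w^{m+o(m)}$. For each $k$ there is an element $u_k$ such that $H$ and $u_kH$ are the ends of such a chain, of length $m_k$. These chains are in turn the sides of further polygons, with about $N_k^n$ polygons of length $n$ at each chain. If a chain is crossed with probability well below $1/N_k$, the further polygons hardly matter. If $\tau(1,u_k)$ is well above $1/N_k$, then infinitely many of them are crossed and the clusters of $H$ and $u_kH$ merge. So there is a jump near the point where $w$ passes $N_k^{-1/m_k}$, and we choose these numbers to be dense. Each jump affects $w$, and with it the positions of the other jumps. For this reason all estimates are made in terms of the true function $w$ of the final graph.

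**2. A tree of polygons.** Fix $\varepsilon$ and $f$. Choose $d\ge2$ so large that Bernoulli($\varepsilon^2$) percolation on $\mathbb Z^d$ is supercritical, and let $\theta>0$ be its percolation probability. Let $H=\mathbb F_2\times\mathbb Z^{d+1}$, with its standard generators, where $\mathbb F_2$ is the free group of rank 2.

Put $b=1-\varepsilon/2$ and $\lambda=b^{-1/2}$. Choose $m_0\ge3$ with

$$\sum_{m\ge m_0}m(\lambda^m+2)\,b^{m-1}\le\varepsilon/2. \tag{2.1}$$

Let $\rho_1,\rho_2,\dots$ list every rational number in $(0,1)$ infinitely often. For $k\ge1$, put $m_k=m_0+k$ and $N_k=\lceil\rho_k^{-m_k}\rceil$, and choose $n_k\ge3$ with

$$\sum_{n\ge n_k}(n+1)2^{-n}\le\frac1{4N_k}. \tag{2.2}$$

We obtain $\Gamma$ from $H$ by adding generators $u_0=t,u_1,u_2,\dots$ and relators of the form

$$u_{k_1}c_1u_{k_2}c_2\cdots u_{k_j}c_j,\qquad c_i\in H. \tag{2.3}$$

Call the $u_{k_i}$ the *letters* of the relator and the $c_i$ its *corners*. There are three kinds of relators:

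(I) for each $m\ge m_0$, there are $\lceil\lambda^m\rceil$ relators with $m$ letters, all equal to $t$;

(II) for each $k\ge1$, there is one relator whose letters are one $u_k$ and $m_k$ copies of $t$;

(III) for each $k\ge1$ and $n\ge n_k$, there are $N_k^n$ relators with $n+1$ letters, all equal to $u_k$.

Altogether there are countably many corners. For their first coordinates we take distinct members of a free basis of an infinite rank subgroup of $\mathbb F_2$. The corners then freely generate a subgroup $C$ of $H$.

The second coordinates are zero, with an exception that is needed only for Theorem 1.3. For each $m\ge m_0$, choose a positive integer $J_m$ such that

$$f(n)\ge m(\varepsilon\theta)^{-2m}\qquad\text{for all }n\ge J_m. \tag{2.4}$$

In one *special* relator of kind (I) with $m$ letters, let $c_1$ and $c_2$ have second coordinates $(J_m,0,\dots,0)$ and $(-J_m,0,\dots,0)$.

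LEMMA 2.1. *The group $\Gamma$ is torsion-free, contains $H$, and is generated by $H$ and $t$.*

PROOF. Regard the corners as abstract symbols, and let $K$ be the group generated by them and the $u_k$, subject to the relators (2.3). Each relator expresses its last corner as the inverse of the word $V=u_{k_1}c_1\cdots c_{j-1}u_{k_j}$. Hence $K$ is free on the $u_k$ and the remaining corners.

Consider a nonempty reduced word in the remaining corners and the words $V$. When it is written out, cancellation can occur only between words $V$ from different relators. It removes at most one symbol from each end of such a word, since different relators have different corners. Every $V$ has at least five symbols, so the result is nontrivial. Thus $C$ embeds in $K$, and $\Gamma=H*_CK$. An amalgam of torsion-free groups is torsion-free and contains its factors. Finally, the relators of kind (II) express every $u_k$ in terms of $H$ and $t$. □

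Let $G$ be the Cayley graph of $\Gamma$ for the generators of $H$ together with $t$, with $\Gamma$ acting on the left. A *hub* is a coset $\gamma H$, with its copy of the Cayley graph of $H$. For $\gamma\in\Gamma$ and $k\ge0$, introduce a *side* $(\gamma,k)$ of *type* $k$, leading from the hub $\gamma H$ to the hub $\gamma u_kH$. The hubs and sides form a connected graph $\mathcal H$. A side of type 0 is called *real* and is identified with the edge $\{\gamma,\gamma t\}$ of $G$. The other sides are not edges of $G$.

Reading a relator from any $\gamma\in\Gamma$ gives a closed walk in $\mathcal H$, which we call a *polygon*. There is one polygon for each relator and each $\gamma$. For a polygon $P$, write $\mathcal H\setminus P$ for $\mathcal H$ with the hubs of $P$ removed.

LEMMA 2.2. *Every polygon $P$ is a simple cycle, and no side outside $P$ joins two of its hubs. Every component of $\mathcal H\setminus P$ is adjacent either to exactly one hub of $P$, or to exactly the two ends of one side $e$ of $P$. For given $e$, the components of the second sort correspond bijectively to the polygons $P'\ne P$ that contain $e$. The component corresponding to $P'$ contains all hubs of $P'$ except the ends of $e$.*

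PROOF. The hubs, sides and polygons are the cells of a 2-complex $\mathcal X$. It arises from the Cayley complex of our presentation by collapsing the subcomplex of each hub to a point, so it is simply connected.

The link of a hub $X$ is a forest. Indeed, its vertices are the ends of sides at $X$, each located at an element of $X$. For each $x\in X$ and each corner $c$, it has one edge labeled $c$, from an end located at $x$ to an end located at $xc$. A cycle in the link would spell a nontrivial reduced word in the corners that equals 1 in $H$.

Let $I$ be the bipartite multigraph with a node for each side and each polygon, and an edge for each occurrence of a side in a polygon. With small open neighborhoods of its vertices removed, $\mathcal X$ deformation retracts onto $I$. The retraction maps each link to $I$, taking an end of a side to that side and an edge of the link to a path side–polygon–side. So $\mathcal X$ is homotopy equivalent to $I$ with a cone attached over each link. As the links are forests, $\mathcal X$ is also homotopy equivalent to the graph $T$ obtained from $I$ by adding a node for each hub and joining it to one side from each component of its link. Hence $T$ is a tree.

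The map from the link of $X$ to $I$ is locally injective, so it is injective on each component. Different components have disjoint images, since otherwise $T$ would have a cycle through $X$. Therefore no polygon visits $X$ twice, and polygons are simple cycles.

The node $X$, together with the sides and polygons containing $X$, spans a subtree $T_X$. If $D$ is a connected set of hubs, then $T_D=\bigcup_{X\in D}T_X$ is a subtree too. Let $D$ be a component of $\mathcal H\setminus P$. Then $T_D$ contains neither $P$ nor a side of $P$. So the shortest path from $P$ to $T_D$ begins with $P,e,\nu$, where $e$ is a side of $P$ and $\nu$ is an end of $e$ or a polygon.

If a hub $X$ of $P$ is adjacent to $D$, then $T_X$ contains $P$ and meets $T_D$, so it contains this whole path. Suppose that two hubs $X,Y$ of $P$ are adjacent to $D$. Then they are the ends of $e$, and $\nu$ is a polygon $P'$. The path stops at $P'$, because its next node would be a second side of $P'$ joining $X$ and $Y$. Hence $D$ contains a hub of $P'$. The same reasoning, applied to the path from $P$ to a side outside $P$, shows that such a side cannot join two hubs of $P$.

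Conversely, let $P'\ne P$ contain $e$. A hub common to $P$ and $P'$ is an end of $e$, since its subtree contains the path $P,e,P'$. The other hubs of $P'$ therefore lie in one component $D$ of $\mathcal H\setminus P$. This component is adjacent to both ends of $e$, and the shortest path from $P$ to $T_D$ is $P,e,P'$. This gives the bijection. □

We now transfer this structure to $G$. For a set $D$ of hubs, let $E(D)$ be the set of edges of $G$ with an endpoint in a hub of $D$. Given a side $e$ of a polygon $P$, remove the ends of $e$ from $\mathcal H$ and let $D$ be the component containing the other hubs of $P$. Call $R(P,e)=E(D)$ the *region* of $P$ at $e$. By Lemma 2.2, the regions at $e$ are pairwise disjoint.

A *bundle* at $e$ is a union of some of these regions, possibly together with $e$ itself if $e$ is real. Let $Z(e)$ be the largest bundle at $e$, and let $Z(e,P)=Z(e)\setminus R(P,e)$. For a hub $X$ of $P$, let $Z(X,P)$ consist of the edges inside $X$ and the sets $E(D)$ for the components $D$ of $\mathcal H\setminus P$ that are adjacent only to $X$.

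By Lemma 2.2, for fixed $P$ the sets $Z(e,P)$ and $Z(X,P)$ partition the edges of $G$. A vertex can meet more than one of them only if it lies in a hub $X$ of $P$. In that case it meets only $Z(X,P)$ and the sets $Z(e,P)$ of the two sides of $P$ at $X$.

Number the hubs of $P$ as $X_0,\dots,X_n$, so that the side $e_i$ leads from $X_{i-1}$ to $X_i$ and $e_0$ leads from $X_n$ to $X_0$. For $0\le i<j\le n$, define the *stretch*

$$W(i,j)=Z(e_{i+1},P)\cup Z(X_{i+1},P)\cup\dots\cup Z(X_{j-1},P)\cup Z(e_j,P).$$

Its ends are $X_i$ and $X_j$. Note that $W(0,n)=R(P,e_0)$.

A *crossing* between hubs $X\ne Y$ is a path in $G$ from $X$ to $Y$ with no inner vertex in $X\cup Y$. A bundle or stretch is *crossed* if it contains an open crossing between its ends. The description above gives two rules.

*Parallel rule.* A crossing between the ends of a side $e$ is either $e$ itself or is contained in a single region at $e$.

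*Series rule.* A crossing of a stretch contains a crossing of every smaller stretch within it. Stretches $W(i,j)$ and $W(i',j')$ with $j\le i'$ are disjoint.

Let $B_\ell(\gamma)$ be the ball of radius $\ell$ about $\gamma$ in $G$.

LEMMA 2.3. *Fix $k$ and $\ell$. For all but finitely many relators, the following holds: if $P$ is a polygon of that relator and $e=(\gamma,k)$ is a side of $P$, then no edge of $R(P,e)$ meets $B_\ell(\gamma)$.*

PROOF. By translation we may take $\gamma=1$. The regions at $(1,k)$ are disjoint, and only finitely many edges meet the ball. □

**3. Jumps in every interval.** Throughout this section, $q\ge1$ and $\varepsilon^2q\le p<1$. This covers the parameters in our theorems, as well as Bernoulli($\varepsilon^2$) percolation. By Proposition 1.4(b), given the states of any set of edges, the remaining edges dominate Bernoulli($\varepsilon^2$) percolation under $\phi$.

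A *plane* of $H$ is a set $\{g\}\times\{z\in\mathbb Z^{d+1}:z_i=a\}$. The planes of the other hubs are the translates of these. Each plane spans a copy of $\mathbb Z^d$. A vertex is the only common point of the $d+1$ planes through it, so an infinite subset of a hub meets infinitely many planes. It then meets infinitely many with the same index $i$, and these are pairwise disjoint.

A vertex is *anchored* if it lies on an infinite open path within some plane. Any $j$ given vertices are all anchored with probability at least $\theta^j$. For hubs $X$ and $Y$, write $X\sim Y$ if an anchored vertex of $X$ is connected to an anchored vertex of $Y$. This is an increasing event. Put

$$w=w(p)=\phi(H\sim tH).$$

LEMMA 3.1. *Almost surely, the following hold for all hubs $X\ne Y$.*

(a) *The hub $X$ has anchored vertices, and they are all connected within $X$. In particular, $\sim$ is an equivalence relation.*

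(b) *A cluster with infinitely many vertices in $X$ contains the anchored vertices of $X$.*

(c) *If there are infinitely many edge-disjoint open crossings between $X$ and $Y$, then $X\sim Y$.*

PROOF. (a) We may take $X=H$. The configuration in a plane is $\mathbb Z^d$-invariant, has finite energy, and dominates a supercritical Bernoulli percolation. By Burton and Keane [4], it has exactly one infinite cluster. For any two planes of $H$, these clusters are connected within $H$ with positive probability. Since $d+1\ge3$, some generator of $\mathbb Z^{d+1}$ preserves both planes, and hence this event. By (1.1), its probability is 1.

(b) Explore the cluster of a vertex $v$ breadth first, one edge at a time. If it meets $X$ in an infinite set, then infinitely often a newly found vertex is the first one found in some plane of $X$. At such a time no edge of that plane has been examined, so the new vertex is anchored with conditional probability at least $\theta$. The whole exploration determines whether the cluster contains an anchored vertex of $X$. The claim follows from Lévy's zero–one law.

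(c) Crossings use no edges inside $X$ or $Y$. Condition on all other edges. By local finiteness, infinitely many of the crossings have pairwise distinct endpoints $x_i\in X$ and $y_i\in Y$. Passing to a subsequence, we can place these endpoints in pairwise disjoint planes. Under Bernoulli($\varepsilon^2$) percolation, the events that $x_i$ and $y_i$ both lie in infinite clusters of their planes are independent and have probability $\theta^2$. So one of them occurs. □

Let $\mathcal A_\ell$ be the event that $H\setminus B_\ell(1)$ is connected to $tH\setminus B_\ell(1)$.

LEMMA 3.2. *As $\ell\to\infty$, $\phi(\mathcal A_\ell)$ decreases to $w$.*

PROOF. Clearly $H\sim tH$ implies every $\mathcal A_\ell$. Suppose that every $\mathcal A_\ell$ occurs but $H\not\sim tH$. By Lemma 3.1(c), only finitely many clusters meet both hubs. One of them must then meet both hubs in infinite sets, which contradicts Lemma 3.1(b). □

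For a bundle or stretch $W$, let $\kappa_\Lambda(W)$ be the largest conditional probability under $\phi_\Lambda$ that $W$ is crossed, given the edges outside $W$. Put $\kappa(W)=\sup_\Lambda\kappa_\Lambda(W)$. This is invariant under translations. By approximation with events that depend on finitely many edges, $\kappa(W)$ also bounds the corresponding conditional probability under $\phi$.

By the parallel rule, $\kappa_\Lambda$ of a bundle is at most the sum of its values on the parts of the bundle. By the series rule, $\kappa_\Lambda$ of a stretch is at most the product of its values on disjoint stretches within it.

Call $p$ *separating* if there is a $\delta>0$ such that $\kappa(Z)\le1-\delta$ for every bundle $Z$ at a real side.

LEMMA 3.3. *Every $p\le1-\varepsilon$ is separating. For $q=1$, we have $p_c<\varepsilon$ and $1-\varepsilon\le p_u<1$, and every $p\in[\varepsilon,p_u)$ is separating.*

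PROOF. Let $p\le1-\varepsilon$ and fix $\Lambda$. We claim that

$$\kappa_\Lambda(R(P,e))\le b^{m-1}$$

whenever $e$ is real and $P$ has $m$ real sides. We use induction on $|R(P,e)\cap\Lambda|$. If $Z(e',P)$ misses $\Lambda$ for some side $e'\ne e$ of $P$, then the left side is 0. Otherwise each such $Z(e',P)$ has fewer edges of $\Lambda$ than $R(P,e)$ does. When $e'$ is real, the induction hypothesis then applies to the regions in $Z(e',P)$. A real side lies in at most $m(\lambda^m+2)$ polygons with exactly $m$ real sides, so (2.1) gives $\kappa_\Lambda(Z(e',P))\le p+\varepsilon/2\le b$. The series rule proves the claim. The same sum now bounds every bundle at a real side by $b$, so we may take $\delta=\varepsilon/2$.

From now on let $q=1$. Since $G$ contains $\mathbb Z^d$, we have $p_c<\varepsilon$. At $p=1-\varepsilon$ the hubs $H$ and $tH$ are disconnected with positive probability, so uniqueness fails. By the monotonicity of uniqueness [7], $p_u\ge1-\varepsilon$.

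If $w(p)=1$, then all hubs are equivalent almost surely, because $H$ and $t$ generate $\Gamma$. Then $\tau_p\ge\theta^2$ everywhere, and so $p\ge p_u$. Let $\theta_p$ be the percolation probability of $\mathbb Z^d$ at $p$. Let $e=(1,0)$, and let $P$ be a polygon of kind (I) with $m$ sides, one of which is $e$. The region $R(P,e)$ is crossed if the other sides of $P$ are open and their endpoints are anchored. This has probability at least $(p\theta_p^2)^m$. Different regions are crossed independently, and $\lambda p\theta_p^2>1$ for $p$ near 1. For such $p$, the Borel–Cantelli lemma and Lemma 3.1(c) give $w(p)=1$. Thus $p_u<1$.

Finally, let $\varepsilon\le p<p_u$, so that $w(p)<1$. On the event $H\not\sim tH$, a maximal family of edge-disjoint open crossings between these hubs is finite. Closing its edges leaves no open crossing. So $Z(e)$ fails to be crossed with some probability $\delta>0$. As the edges are independent, $p$ is separating. □

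A side $e$ of type $k\ge1$ lies in exactly one polygon $Q$ of kind (II). Put $\kappa_k=\kappa(R(Q,e))$. The next lemma is the main estimate.

LEMMA 3.4. *If $p$ is separating, then $\limsup_{k\to\infty}\kappa_k^{1/m_k}\le w$.*

PROOF. Let $w<r<1$. Choose $L\ge5$, and then $\ell$ by Lemma 3.2, such that

$$\delta^{-2}\phi(\mathcal A_\ell)^{L-4}<r^L. \tag{3.1}$$

Number the sides of $Q$ with $e_0=e$, so that $e_i=(\gamma_i,0)$ is real for $1\le i\le m_k$. We show that for large $k$, every stretch $W(i,i+L)$ has $\kappa\le r^L$. The series rule then gives $\kappa_k\le r^{m_k-L}$, which suffices. To simplify notation, take $W=W(0,L)$; the argument is uniform in the position of the stretch. Let $\mathcal E$ be the event that $W(1,L-1)$ is crossed. It occurs whenever $W$ is crossed.

We first remove the conditioning. Let $\psi$ be $\phi_\Lambda$ conditioned on the edges outside $W$. Let $\mathcal N$ be the event that neither $Z(e_1,Q)$ nor $Z(e_L,Q)$ is crossed. These two bundles and $W(1,L-1)$ are pairwise disjoint, so $\psi(\mathcal E\cap\mathcal N)\ge\delta^2\psi(\mathcal E)$.

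Let $U$ consist of $X_0\cup X_L$ and all vertices joined to it by open paths in $W$. Reveal the edges of $W$ that meet $U$. This determines whether $\mathcal N$ occurs, and on $\mathcal N$ no edge of $W(1,L-1)$ has been revealed. Let $F$ be the set of unrevealed edges of $W\cap\Lambda$. Their endpoints lie outside $X_0\cup X_L$, so they meet only edges of $W$. Hence every edge outside $F$ that shares a vertex with $F$ is closed. By Proposition 1.4(c), the conditional law on $F$ is $\phi_F$, which is dominated by $\phi$. Thus $\psi(\mathcal E\cap\mathcal N)\le\phi(\mathcal E)$, and

$$\kappa(W)\le\delta^{-2}\phi(\mathcal E). \tag{3.2}$$

Now let $3\le i\le L-2$. A crossing of $W(1,L-1)$ visits a vertex of $X_{i-1}=\gamma_iH$ that meets $Z(e_{i-1},Q)$, and a vertex of $X_i=\gamma_itH$ that meets $Z(e_{i+1},Q)$. Both bundles lie in $R(Q,e_i)$. For large $k$, Lemma 2.3 places both vertices outside $B_\ell(\gamma_i)$. Therefore

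$$\mathcal E\subset\bigcap_{i=3}^{L-2}\gamma_i\mathcal A_\ell.$$

Every real side $e_j\ne e_i$ also lies in $R(Q,e_i)$. By Lemma 2.3 again, the mutual distances of the $\gamma_i$ tend to infinity with $k$. By (1.1), $\phi(\mathcal E)\le\phi(\mathcal A_\ell)^{L-4}+o(1)$. Together with (3.1) and (3.2), this gives $\kappa(W)\le r^L$ for large $k$. □

The next two lemmas describe the effect of the polygons of kind (III). For $n\ge n_k$, a side of type $k$ lies in $(n+1)N_k^n$ such polygons with $n+1$ sides.

LEMMA 3.5. *If $\kappa_k\le1/(4N_k)$, then $\tau(1,u_k)\le1/(2N_k)$.*

PROOF. Fix $\Lambda$. We claim that $\kappa_\Lambda(R(P,e))\le(2N_k)^{-n}$ whenever $e$ has type $k$ and $P$ is of kind (III) with $n+1$ sides. Use induction on $|R(P,e)\cap\Lambda|$. As in Lemma 3.3, we may assume that the induction hypothesis applies inside $Z(e',P)$ for every other side $e'$ of $P$. By (2.2),

$$\kappa_\Lambda(Z(e',P))\le\kappa_k+\sum_{j\ge n_k}(j+1)N_k^j(2N_k)^{-j}\le\frac1{2N_k}.$$

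The series rule proves the claim. The same sum then bounds $\kappa(Z(e))$ for $e=(1,k)$, and $Z(e)$ is crossed whenever $1\leftrightarrow u_k$. □

LEMMA 3.6. *If $\tau(1,u_k)>2/(\theta^2N_k)$, then $H\sim u_kH$ almost surely.*

PROOF. Let $e=(1,k)$. Choose $\ell$ so large that the edge set $F$ of $B_\ell(1)$ satisfies $\phi_F(1\leftrightarrow u_k)\ge2/(\theta^2N_k)$. By following the real sides of the polygon $Q$ of kind (II) at $e$, we obtain a fixed crossing $\pi\subset R(Q,e)$.

Let $P$ be a polygon of kind (III) with sides $e_0=e$ and $e_i=(\gamma_i,k)$ for $1\le i\le n$. The paths $\gamma_1\pi$ and $\gamma_n\pi$ lie in $Z(e_1,P)$ and $Z(e_n,P)$, hence in $R(P,e)$. If $n$ is large, then also $\gamma_iF\subset R(P,e)$ for $2\le i\le n-1$. Indeed, every edge that meets $X_0\cup X_n$ lies in $R(P,e_i)$. So by Lemma 2.3 the connected set $\gamma_iF$ avoids $X_0\cup X_n$, while it meets $X_{i-1}$.

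Consider the events that $\gamma_1\pi$ and $\gamma_n\pi$ are open, and that $\gamma_i$ is connected to $\gamma_iu_k$ within $\gamma_iF$ for $2\le i\le n-1$. To join these connections together, we need to connect two prescribed vertices in each of $X_1,\dots,X_{n-1}$. By Lemma 3.1(a), each such hub has a finite edge set within which this happens with probability at least $\theta^2/2$ under Bernoulli($\varepsilon^2$) percolation.

Let $F_P\subset R(P,e)$ be the union of all the finite edge sets just mentioned. By the FKG inequality and monotonicity,

$$\phi_{F_P}\bigl(R(P,e)\text{ is crossed}\bigr)\ge\varepsilon^{4|\pi|}\Bigl(\frac{\theta^2}2\Bigr)^{n-1}\Bigl(\frac2{\theta^2N_k}\Bigr)^{n-2}\ge aN_k^{-n},$$

where $a>0$ does not depend on $P$. The sum of these bounds over $P$ is infinite, and the sets $F_P$ are disjoint. By Proposition 1.4(c) and the Borel–Cantelli lemma, infinitely many regions at $e$ are crossed. Now apply Lemma 3.1(c). □

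LEMMA 3.7. *Let $p_1<p_2<1$, with $p_1$ separating. There are $k\ge1$ and $s\in[p_1,p_2)$ such that $\phi_s(H\sim u_kH)<1$, while $\phi_p(H\sim u_kH)=1$ for all $p>s$.*

PROOF. First, $w(p_1)<w(p_2)$. To see this, let $e=(1,0)$. Under $\phi_{p_1}$, with probability at least $\delta\theta^2$, the vertices $1$ and $t$ are anchored and $Z(e)$ is not crossed. Then $H\not\sim tH$, but opening $e$ makes $H\sim tH$. Proposition 1.4(d) gives $w(p_2)\ge w(p_1)+\eta\delta\theta^2$.

Choose a rational $\rho$ with $w(p_1)<\rho<w(p_2)$, and take $k$ large with $\rho_k=\rho$. Then $\rho^{-m_k}\le N_k\le2\rho^{-m_k}$, and the number $h=2/(\theta^2N_k)$ is less than $\theta^2$.

At $p_1$, Lemma 3.4 gives $\kappa_k\le1/(4N_k)$, so $\tau_{p_1}(1,u_k)\le h$ by Lemma 3.5. On the other hand, $1\leftrightarrow u_k$ if both vertices are anchored and each real side of the polygon of kind (II) at $(1,k)$ has equivalent ends. By the FKG inequality,

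$$\tau_{p_2}(1,u_k)\ge\theta^2w(p_2)^{m_k}>h.$$

Let $s=\sup\{p:\tau_p(1,u_k)\le h\}$. By left-continuity, $\tau_s(1,u_k)\le h$, so $s\in[p_1,p_2)$. If $H\sim u_kH$ held almost surely at $s$, we would have $\tau_s(1,u_k)\ge\theta^2>h$. For $p>s$, Lemma 3.6 applies. □

It remains to show that every pair of vertices detects this merger. The use of Menger's theorem here follows [18, Lemma 2.3].

LEMMA 3.8. *Let $X,Y$ be hubs with $\phi(X\sim Y)<1$, and let $x\ne y$ be any vertices. With positive probability, $x$ and $y$ lie in different clusters, each of which contains an anchored vertex of $X\cup Y$.*

PROOF. The graph $G$ has no cutvertex. Indeed, a hub remains connected when a vertex $v$ is removed. A real side at $v$ lies in a polygon of kind (I), and the rest of that polygon leads from the other endpoint of the side back to the hub of $v$. It arrives at a vertex other than $v$, because corners are nontrivial.

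On the event $X\not\sim Y$, take open rays $\alpha$ and $\alpha'$ in planes of $X$ and $Y$, respectively. They lie in different clusters. Take a finite connected subgraph containing $x$, $y$ and the starting points of the rays, and choose tails of the rays that avoid it. Contract the tails to vertices $a$ and $a'$. Each of $a,a'$ can be reached from $x$ without using the other, and $G$ has no cutvertex. So no single vertex separates $\{x,y\}$ from $\{a,a'\}$.

By Menger's theorem, there are two disjoint finite paths in $G$, starting at $x$ and $y$, that end on different tails and meet the tails nowhere else. Continue them along the tails to obtain disjoint rays $\sigma,\sigma'$. Open the two finite paths, and close every edge that meets them and does not belong to $\sigma$ or $\sigma'$.

In the new configuration, a shortest open path from $\sigma$ to $\sigma'$ would use no edge of these rays. It would therefore avoid the finite paths, and would have connected $\alpha$ to $\alpha'$ before the change. So there is no such path. Both rays contain anchored vertices, and finite energy completes the proof. □

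PROOF OF THEOREMS 1.1 AND 1.2. Lemmas 2.1 and 3.3 give the assertions about $\Gamma$, $p_c$ and $p_u$. Let $p_1<p_2$ lie in the interval named in either theorem. By Lemma 3.3, $p_1$ is separating. Take $k$ and $s\in[p_1,p_2)$ from Lemma 3.7.

For $x\ne y$, let $a>0$ be the $\phi_s$-probability of the event in Lemma 3.8, with $X=H$ and $Y=u_kH$. For $p>s$, couple $\phi_s$ and $\phi_p$ monotonically. Anchored vertices remain anchored, and at level $p$ all anchored vertices of $X\cup Y$ are connected. Hence

$$\tau_p(x,y)\ge\tau_s(x,y)+a\qquad\text{for every }p>s.$$

This proves Theorem 1.1(i) and Theorem 1.2.

For Theorem 1.1(ii), let $q=1$ and put

$$\Gamma_p=\{\gamma\in\Gamma:\phi_p(H\sim\gamma H)=1\}.$$

By Lemma 3.1(a) and invariance, this is a subgroup containing $H$. By Lemma 3.7, it increases strictly with $p$ on $[\varepsilon,p_u)$. Given $s\in(\varepsilon,p_u)$, let $A=\Gamma_s$. We have $\tau_s\ge\theta^2$ on $A\times A$, so $p_u(A;G)\le s$ by the criterion of [12].

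If $\varepsilon\le p<s$, pick $\gamma\in A\setminus\Gamma_p$. With positive probability the anchored vertices of $H$ and of $\gamma H$ lie in different clusters, and both clusters meet $A$ in infinite sets. So the criterion fails at $p$, and hence at every smaller parameter. Thus $p_u(A;G)=s$. □

PROOF OF THEOREM 1.3. Take $x=1$ and $y=t$. Let $q=1$ and $p\in[\varepsilon,p_u)$, so that $p$ is separating. The first coordinate of $\mathbb Z^{d+1}$ extends to a homomorphism $\chi:\Gamma\to\mathbb Z$ that vanishes on $\mathbb F_2$ and on all $u_k$, because it sums to zero along each relator. It changes by at most 1 along an edge of $G$.

Let $P$ be the polygon obtained by reading the special relator with $m$ letters from $1$. Its side $e_0$ is $\{1,t\}$. Its next side $e_1$ starts at $tc_1$, and $\chi(tc_1)=J_m$. With probability at least $(\varepsilon\theta)^{2m}$, the sides $e_1,\dots,e_{m-1}$ are open and the endpoints of all $m$ sides are anchored. Independently of this, with probability at least $\delta^2$, neither $Z(e_0,P)$ nor $Z(e_1,P)\setminus\{e_1\}$ is crossed.

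When all of this happens, $1\leftrightarrow t$. By the parallel and series rules, every open path from $1$ to $t$ then uses $e_1$, so $d_\omega(1,t)\ge J_m$. By (2.4),

$$\mathbf E_p\bigl[f(d_\omega(1,t));\,1\leftrightarrow t\bigr]\ge\delta^2m.$$

Since $m$ can be arbitrarily large, the expectation is infinite. □

QUESTION 3.9. Our construction makes essential use of infinitely many relators. Can $\tau_p(x,y)$ have infinitely many jumps on a Cayley graph of a finitely presented group, or of a hyperbolic group? Also, the proof locates the jumps only through the unknown function $w$. Can every countable set with closure in $(0,1)$ be the exact set of discontinuities of $\tau_p(x,y)$ on some Cayley graph?
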